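\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{conv}[df]{Convention}

\newcommand{\gap}{[\,]}
\newcommand{\var}{\operatorname{var}}
\newcommand{\bit}{\operatorname{bit}}
\newcommand{\lit}{\operatorname{lit}}

\title{On the first-order boundary of IF logic:\\ a complete classification of tree prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which arrangements of quantifiers, connectives and declarations of independence take regular IF sentences beyond first-order logic. If a tree prefix avoids five explicit patterns, every sentence built on it has a first-order truth condition. Otherwise some sentence built on it defines an NP-complete problem. This completes the classification left open by Barbero, and extends Sevenster's dichotomy from quantifier prefixes to arbitrary syntactical trees.

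The same five patterns mark the first-order boundary when connectives may also be slashed. We further show that each of the hard trees of the standard syntax expresses all of existential second-order logic once its quantifiers are expanded into blocks.
\end{abstract}

\section*{Introduction and overview}

In Independence-Friendly (IF) logic \cite{HS,Hod,MSS} a quantifier may be declared independent of some of the quantifiers above it. This raises the expressive power of sentences from first-order logic to existential second-order logic (ESO). Many declarations add nothing, however, and one would like to know exactly which arrangements of them cause the rise.

Write $\gap$ for a gap that is to be filled with a formula without slashes. The \emph{signalling} prefix and the \emph{Henkin} prefix,
\begin{equation}\label{PRENEX}
\forall x\exists u(\exists v/\{x\})\gap
\qquad\text{and}\qquad
\forall x\exists u\forall y(\exists v/\{x,u\})\gap ,
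\end{equation}
can both define NP-complete problems \cite{BG,Sev}. Sevenster \cite{Sev} proved that a regular quantifier prefix containing neither pattern is first-order.

Connectives change the picture. As Janssen noticed \cite{Jan}, the choice of a disjunct can itself carry information. Barbero \cite{Bar13} replaced quantifier prefixes with initial parts of syntactical trees, and used them to prove that sentences with knowledge memory are first-order. In \cite{Bar21} he took up the classification of all such \emph{tree prefixes}. He found three trees in which a disjunction produces NP-completeness although neither pattern of \eqref{PRENEX} is present. One of them is
\begin{equation}\label{SPLIT}
\forall z\big(\forall x(\exists u/\{z\})\gap\lor\forall y(\exists v/\{z\})\gap\big).
\end{equation}
That paper also reports a further NP-complete tree without disjunctions, called GH3, and proves that a large class of trees is first-order. Several families of trees remained unclassified, and so it was not known whether the dichotomy holds for trees. Passing to prenex form does not settle the matter, because the resulting prefix no longer records the shape of the matrix.

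To see how delicate the boundary is, consider
\begin{equation}\label{LATERAL}
\forall x\forall y\forall z\Big((\exists w/W)\gap\lor
\big((\exists u/\{y,z\})\gap\land(\exists v/\{x,z\})\gap\big)\Big).
\end{equation}
Each branch contains a single existential quantifier. It will turn out that this tree is first-order for $W=\emptyset$, NP-complete for $W=\{z\}$, and first-order again for $W=\{x,y,z\}$. In the middle case $w$ passes information between $u$ and $v$, although it never occurs in the same play as either of them.

In this paper we complete the classification. Theorem \ref{MAIN} states that \emph{a regular tree prefix is first-order if it avoids five patterns, and defines an NP-complete problem otherwise}. The proof also covers the larger syntax with slashed connectives. There the same patterns characterize the first-order trees, and every other tree is NL-hard.

The first two of the five patterns are those of \eqref{PRENEX}. The third is modelled on Barbero's disjunctive trees. The fourth accounts for hardness that arises from conjunctions, a phenomenon first exhibited by GH3. The fifth, which occurs in \eqref{LATERAL}, appears to be new. Our main contribution is the proof that the list is complete. It examines the graph that joins two moves of the verifier when neither knows everything the other knows. In the absence of the patterns, the least informed component of this graph leads us to a move that can be eliminated.

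Section \ref{IFL} fixes syntax and semantics, and section \ref{PAT} defines the patterns. Section \ref{HARD} proves that each pattern is hard. Section \ref{CHAR} proves the converse and the main theorem. Some corollaries are drawn in section \ref{CONS}. Section \ref{BLOCKS} shows that the NP-complete patterns capture ESO when blocks of quantifiers are allowed.

\section{IF logic and tree prefixes}\label{IFL}

\begin{df}
A \textbf{tree prefix}, or simply a \textbf{tree}, is an expression generated by
\[
T::=\gap\ \mid\ (T\land_{/V}T)\ \mid\ (T\lor_{/V}T)\ \mid\ (\forall x/V)T\ \mid\ (\exists x/V)T,
\]
where the \textbf{slash set} $V$ is a finite set of variables, omitted when empty. The tree is \textbf{standard} if all its connectives have empty slash sets.
\end{df}

The standard trees are those studied in \cite{Bar13,Bar21}. We picture the root at the top. The two subtrees of a connective are its \textbf{sides}, numbered $0$ and $1$. Nodes on different sides are \textbf{separated} by the connective.

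\begin{conv}
All trees are regular: no variable is quantified twice on one branch, and a slash set contains only variables quantified above it. After renaming, each variable is quantified only once in the whole tree.
\end{conv}

\begin{df}
A \textbf{completion} of $T$ is a sentence obtained by filling each gap with a first-order formula whose free variables are quantified above that gap. It is \textbf{quantifier-free} if these formulas are. We count $\top$ and $\bot$ as quantifier-free formulas.
\end{df}

We use the usual game semantics \cite{MSS}. A play on a structure $M$ descends from the root. Abelard chooses values for universal variables and sides of conjunctions. Eloise moves at existential quantifiers and disjunctions, which we call \textbf{choice nodes}. The \textbf{outcome} at a choice node is an element of $M$ or a side, respectively. Eloise wins if the formula in the gap where the play ends is satisfied.

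\begin{df}
A choice node \textbf{sees} the variables that are quantified above it and are not in its slash set. We write $U(v)$ for the set of \emph{universal} variables seen by $v$. A \textbf{strategy} gives the outcome at each choice node as a function of the variables it sees. A completion is \textbf{true} in $M$ if some strategy wins every play that follows it.
\end{df}

Slashes at Abelard's nodes have no effect on truth, and we ignore them until falsity is mentioned in section \ref{CONS}.

\begin{df}
A tree is \textbf{first-order} if each of its completions, in any vocabulary, is true in exactly the same structures as some first-order sentence.
\end{df}

\section{A few words on patterns of dependence}\label{PAT}

Two choice nodes $a,b$ \textbf{cross} if neither of $U(a),U(b)$ contains the other. A choice node $a$ below a disjunction $d$ is \textbf{forgetful at $d$} if $U(d)\not\subseteq U(a)$.

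\begin{df}\label{PATTERNS}
The following configurations of choice nodes are called \textbf{patterns}.
\begin{enumerate}
\item \textbf{Signalling.} A node $b$, the \textbf{receiver}, sees the variable of an existential quantifier $a$, and $U(a)\not\subseteq U(b)$.
\item \textbf{Henkin.} An existential quantifier $a$ lies above a node $b$, and $a,b$ cross.
\item \textbf{Split.} Nodes $a,b$ are separated by a disjunction $d$, both are forgetful at $d$, and
\[
U(a)\not\subseteq U(b)\cap U(d),\qquad U(b)\not\subseteq U(a)\cap U(d).
\]
\item \textbf{Relay.} Nodes $a,b$ are separated by a conjunction, and there are variables $x\in U(a)\setminus U(b)$ and $y\in U(b)\setminus U(a)$. An existential quantifier $m$ above $a$ and $b$ sees both $x$ and $y$.
\item \textbf{Lateral relay.} There are $a,b,x,y$ as in the first sentence of 4. A disjunction $d$ has $a,b$ on one side and a node $m$ on the other. Both $d$ and $m$ see $x$ and $y$, and some $z\in U(d)$ is seen by none of $a,b,m$.
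\end{enumerate}
A pattern is \textbf{strong} if at least one of $a,b$ is a quantifier.
\end{df}

In a standard tree every pattern is strong. Indeed, in patterns 3--5 the node $a$ fails to see a variable quantified above it, so it cannot be an unslashed disjunction. Also, in a standard tree the displayed condition in 3 just says that $a$ and $b$ cross.

The trees in \eqref{PRENEX} contain patterns 1 and 2 respectively. Tree \eqref{SPLIT} contains a split, the tree
\[
\forall x\forall y\exists w\big((\exists u/\{y,w\})\gap\land(\exists v/\{x,w\})\gap\big)
\]
contains a relay, and \eqref{LATERAL} with $W=\{z\}$ contains a lateral relay. None of these examples contains a second kind of pattern.

When there is no signalling, only the sets $U(v)$ matter.

\begin{lem}\label{SKOLEM}
Suppose that there is no receiver at or above the choice node $v$. Then, in the plays that follow a given strategy, the outcome at $v$ is a function of the values of $U(v)$.
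\end{lem}

\begin{proof}
Use induction from the root. If $v$ sees the variable of an existential quantifier $a$, the value of that variable is a function of $U(a)$, and $U(a)\subseteq U(v)$.
\end{proof}

Thus, in a tree without signalling, we may take a strategy to be a family of functions $f_v$ with arguments $U(v)$. Given an assignment $s$ to the universal variables, write $f_v(s)$ for the resulting outcome. Call a gap \textbf{reached} if $f_d(s)$ is the side containing it, for every disjunction $d$ above it. The strategy is winning exactly when
\begin{equation}\label{WIN}
\begin{gathered}
\text{for every $s$, the formula in every reached gap is satisfied by $s$}\\
\text{together with the values $f_v(s)$ of the existential variables.}
\end{gathered}
\end{equation}

\section{Towards the characterization: every pattern is hard}\label{HARD}

We express propositional satisfiability with each pattern. With section \ref{BLOCKS} in mind, we allow infinite sets of clauses and infinite clauses.

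\begin{df}
A \textbf{clause system} on a nonempty set $D$ consists of maps $\var:D\to D$ and $\bit:D\to\{0,1\}$ and of sets $L(c)\subseteq P\times\{0,1\}$ for $c\in D$, where $P$ is the range of $\var$. We require that
\[
\lit(w)=(\var(w),\bit(w))
\]
map $D$ onto the set $P\times\{0,1\}$ of \textbf{literals}. A literal $(p,i)$ is true under $g:D\to\{0,1\}$ if $g(p)=i$. The system is \textbf{satisfiable} if, under some $g$, every $L(c)$ contains a true literal. It is \textbf{binary} if every $L(c)$ is given as a list $\ell_0(c),\ell_1(c)$ of two literals, possibly equal.
\end{df}

\begin{lem}\label{SAT}
Let $T$ contain a pattern. One can assign conditions to the gaps of $T$ so that, on every clause system, Eloise has a winning strategy if and only if the system is satisfiable. If $T$ contains no strong pattern, the claim is restricted to binary systems.
\end{lem}

\begin{proof}
For each pattern we designate up to three choice nodes as \emph{targets}, none above another, and give a condition for each target. This condition is placed in all the gaps below the target. It may mention the outcome at the target. If the target is a disjunction, that outcome is the side on which the gap lies, and the $\bit$ of the outcome means the number of that side.

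The other gaps are filled as in \cite{Bar13}. The path to such a gap leaves the paths to the targets at some connective. We put $\top$ in the gap if this connective is a conjunction, and $\bot$ if it is a disjunction. So Abelard loses if he leaves the paths to the targets. Eloise also loses if she leaves them, and she can avoid doing so by constant choices. Choice nodes not named below therefore have no further influence.

\smallskip
\emph{Signalling.} Suppose that $T$ contains signalling, and choose a receiver $b$ with no receiver above it. Choose a universal variable $x$ that is not seen by $b$, but is seen by an existential quantifier whose variable $b$ sees. Let $u_1,\dots,u_j$ be the variables of all such quantifiers. The only target is $b$. Writing $v$ for its outcome, we give it the condition
\[
u_1=\dots=u_j\ \land\ (u_1,\bit(v))\in L(x).
\]
If $g$ satisfies the system, choose for each $x$ an element $p$ with $(p,g(p))\in L(x)$. Eloise gives this value to all of $u_1,\dots,u_j$. At $b$ she chooses an outcome with bit $g(u_1)$, and wins.

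Conversely, take a winning strategy and fix the values of all universal variables other than $x$. By Lemma \ref{SKOLEM}, every variable seen by $b$ other than $u_1,\dots,u_j$ is now constant. So the outcome at $b$ is a function of $u_1,\dots,u_j$. Let $g(p)$ be its bit at $(p,\dots,p)$. The condition shows that $g$ satisfies every $L(x)$.

\smallskip
\emph{The other patterns.} We may now assume that $T$ has no signalling, and use \eqref{WIN}. Patterns 3--5 are symmetric in $a$ and $b$, so if the pattern is strong we may assume that $a$ is a quantifier.

We use variables $x\in U(a)\setminus U(b)$ and $y\in U(b)\setminus U(a)$. For patterns 2, 4 and 5 the definition supplies them. For a split there are two cases.
\begin{itemize}
\item \emph{Split I: every variable of $U(d)$ is seen by $a$ or by $b$.} Both nodes are forgetful, so we can choose $x$ and $y$ in $U(d)$.
\item \emph{Split II: some $z\in U(d)$ is seen by neither.} Choose $x\in U(a)$ outside $U(b)\cap U(d)$, and $y\in U(b)$ outside $U(a)\cap U(d)$. If $\alpha,\beta$ are the conditions of the targets $a,b$, and $a$ is on side $0$, then \eqref{WIN} amounts to
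\[
\forall s\,(f_d(s)=0\to\alpha)\ \land\ \forall s\,(f_d(s)=1\to\beta).
\]
In the second conjunct we may replace the universal variables outside $U(d)$ by fresh copies. After this renaming $b$ does not see $x$ and $a$ does not see $y$, as required.
\end{itemize}

Write $u,v,w$ for the outcomes at $a,b,m$. The node $a$ will select a literal $\pi=(p,i)$ for the clause $x$. If $a$ is a quantifier, put $\pi=\lit(u)$. If it is a disjunction, the system is binary and we put $\pi=\ell_u(x)$. For a bit $t$, let
\[
A(t)\quad\text{stand for}\quad \pi\in L(x)\land(p=y\to i=t).
\]
The targets and their conditions are as follows.
\[
\begin{array}{l|c|l}
\text{pattern}&\text{target}&\text{condition}\\ \hline
\text{Henkin}&b&A(\bit(v))\\ \hline
\text{split I}&a&p\neq y\\
&b&(y,\bit(v))\in L(x)\\ \hline
\text{split II}&a&\pi\in L(x)\land\pi\neq\lit(z)\\
&b&\var(z)=y\to\bit(z)=\bit(v)\\ \hline
\text{relay}&a&A(\bit(w))\\
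&b&\bit(v)=\bit(w)\\ \hline
\text{lateral relay}&m&\bit(w)\neq\bit(z)\\
&a&A(\bit(z))\\
&b&\bit(v)=\bit(z)
\end{array}
\]
Each condition mentions only variables that are quantified above its gaps.

Suppose that $g$ satisfies the system. At $a$, Eloise selects a true literal of $L(x)$, depending on $x$ alone. At $b$, and at $m$ if it is present, she chooses an outcome with bit $g(y)$. At $d$ she takes the side of $b$ exactly when
\begin{itemize}
\item $y=p$, in split I;
\item $\lit(z)$ is true, in split II;
\item $\bit(z)=g(y)$, in a lateral relay.
\end{itemize}
Every one of these choices depends only on variables seen by the node concerned, and every reached condition holds.

Conversely, take a winning strategy and fix the values of all universal variables not mentioned in the conditions. The literal selected at $a$ is now a function $\pi_x=(p_x,i_x)$ of $x$ alone. The bit of the outcome at $b$ is a function $g(y)$ of $y$ alone. We show that $g$ satisfies each $L(x)$.

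In split I, take $y=p_x$. The condition of $a$ fails, so that of $b$ holds, and $(y,g(y))\in L(x)$.

In split II, take any $z$ such that $\lit(z)$ is false under $g$, and take $y=\var(z)$. The condition of $b$ fails, so $\pi_x\in L(x)$ and $\pi_x\neq\lit(z)$. False literals exist, and each of them has the form $\lit(z)$. Hence $\pi_x$ is a true literal of $L(x)$.

In the remaining cases $A(g(y))$ holds for all $x,y$. This is immediate for the Henkin pattern and the relay. In a lateral relay $w$ does not depend on $z$, so for given $x,y$ we can choose $z$ with $\bit(z)=\bit(w)$. The condition of $m$ then fails, so the conditions of $a$ and $b$ both hold, and they give $A(g(y))$. Taking $y=p_x$ in $A(g(y))$ shows that $\pi_x$ is a true literal of $L(x)$.
\end{proof}

\begin{teo}\label{LOWER}
If $T$ contains a pattern, some quantifier-free relational completion of $T$ defines an NL-hard class of finite structures that is not first-order definable. If $T$ contains a strong pattern, the class can be taken to be NP-complete.
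\end{teo}

\begin{proof}
Write each condition of Lemma \ref{SAT} as an atomic formula, with a new relation symbol for each gap. Given a CNF formula, repeat a clause or add unused letters until it has $n\geq1$ clauses and $n$ letters. Put
\[
D=\{1,\dots,n\}\times\{0,1\},\qquad\var(j,i)=(j,0),\qquad\bit(j,i)=i.
\]
Let $(j,0)$ stand for the $j$th letter, and let $L(j,i)$ be the $j$th clause. Interpret each relation symbol by its condition.

This is a uniform $\mathrm{AC}^0$ reduction from SAT if the pattern is strong, and from the NL-complete problem 2-SAT otherwise. Parity reduces to 2-SAT in $\mathrm{AC}^0$, so the class is not in $\mathrm{AC}^0$ \cite{FSS}, and hence it is not first-order definable. It is in NP, since a strategy can be guessed and checked in polynomial time.
\end{proof}

\section{The characterization result}\label{CHAR}

For the converse we eliminate choice nodes one at a time. Condition \eqref{WIN} does not refer to the positions of the universal quantifiers, and the induction is easier if we discard them.

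\begin{df}
A \textbf{scheme} consists of:
\begin{enumerate}
\item a finite set $X$ of universal variables;
\item a finite tree whose inner nodes are conjunctions, disjunctions and existential quantifiers, the latter binding distinct variables outside $X$;
\item a set $U(v)\subseteq X$ for each choice node $v$, whose members are the variables that $v$ sees;
\item a first-order formula at each leaf. Each of its free variables is in $X$, is quantified above the leaf, or is a \textbf{parameter}, that is, a variable outside $X$ that no node binds.
\end{enumerate}
Given a structure and values for the parameters, the scheme is \textbf{true} if there are functions $f_v$, with arguments $U(v)$, that satisfy \eqref{WIN}.
\end{df}

Patterns 2--5 make sense for schemes. Call a scheme \textbf{tame} if it contains none of them. By Lemma \ref{SKOLEM}, every completion of a tree without patterns is equivalent to a tame scheme.

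The next lemma is the combinatorial core of the classification.

\begin{lem}\label{CORE}
If the root of a tame scheme is a choice node, then at least one of the following holds.
\begin{enumerate}
\item[(i)] Some choice node $c$ satisfies $U(c)\subseteq U(v)$ for every choice node $v$.
\item[(ii)] Some disjunction $c$ has a side such that $U(c)\subseteq U(v)$ for every choice node $v$ of the scheme that is not on that side.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that both fail. Let $\Gamma$ be the graph on the choice nodes in which two nodes are adjacent when they cross. Choose $k_0$ with $|U(k_0)|$ least, and let $K$ be its connected component. We claim that
\begin{equation}\label{LOW}
U(k)\subseteq U(h)\qquad\text{for all $k\in K$ and all choice nodes $h\notin K$.}
\end{equation}
Such an $h$ crosses no member of $K$. So \eqref{LOW} holds for $k_0$, by minimality. Suppose that it holds for $k$, and that $k'$ crosses $k$. The inclusion $U(h)\subseteq U(k')$ would give $U(k)\subseteq U(k')$, so we must have $U(k')\subseteq U(h)$. The claim follows by connectedness.

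Since (i) fails, $K$ has at least two members. Every $k\in K$ then crosses another member of $K$, and so the inclusions in \eqref{LOW} are proper.

\smallskip
\emph{Case 1: some $c\in K$ lies above all the other members of $K$.} Then $c$ crosses a node below it. There is no Henkin pattern, so $c$ is a disjunction. Let $E_j$ be the set of choice nodes on side $j$ that are forgetful at $c$. By \eqref{LOW}, every choice node that is not below $c$ sees all of $U(c)$. Since (ii) fails, both $E_0$ and $E_1$ are nonempty. By \eqref{LOW} again, both are contained in $K$.

There is no split, so for all $a\in E_0$ and $b\in E_1$ we have
\begin{equation}\label{NOSPLIT}
U(a)\subseteq U(b)\cap U(c)\qquad\text{or}\qquad U(b)\subseteq U(a)\cap U(c).
\end{equation}
In particular, $E_0$ and $E_1$ cannot both contain a node that sees a variable outside $U(c)$. By symmetry, assume that $U(a)\subseteq U(c)$ for every $a\in E_0$.

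Let $a\in E_0$. By \eqref{NOSPLIT}, it crosses no member of $E_1$. It crosses no choice node $v\notin E_0\cup E_1$ either, because $U(a)\subseteq U(c)\subseteq U(v)$. So no edge of $\Gamma$ leaves $E_0$. But $E_0$ is a nonempty subset of the connected set $K$ and does not contain $c$, a contradiction.

\smallskip
\emph{Case 2: no member of $K$ lies above all the others.} Let $t$ be the lowest common ancestor of the members of $K$. Then $t\notin K$, and $t$ is a connective with members of $K$ on both sides. Since $K$ is connected, $t$ separates two nodes $a,b\in K$ that cross. Choose $x\in U(a)\setminus U(b)$ and $y\in U(b)\setminus U(a)$.

If $t$ is a disjunction, then $a$ and $b$ are forgetful at $t$, because the inclusions in \eqref{LOW} are proper. They then form a split. So $t$ is a conjunction.

The root $r$ is a choice node, so it lies above $t$ and is outside $K$. By \eqref{LOW} it sees $x$ and $y$. If $r$ is a quantifier, we have a relay. So $r$ is a disjunction, with all of $K$ on one side. Since (ii) fails, its other side contains a choice node $m$ that does not see some $z\in U(r)$. As $m\notin K$, we have $U(a)\cup U(b)\subseteq U(m)$. Thus $m$ sees $x$ and $y$, and none of $a,b,m$ sees $z$. This is a lateral relay, a contradiction.
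\end{proof}

\begin{teo}\label{UPPER}
From a tame scheme one can compute a first-order formula in its parameters that is equivalent to it on all structures.
\end{teo}

\begin{proof}
We begin with an observation. Suppose that every choice node of a scheme $S$ sees all of $W\subseteq X$. Let $S^W$ be the scheme in which $W$ is removed from $X$ and from all the sets $U(v)$, and the variables of $W$ become parameters. A strategy for $S$ is the same thing as a family of strategies for $S^W$, one for each tuple of values of $W$. Hence $S$ is true if and only if $S^W$ is true for all values of $W$. On infinite structures this uses the axiom of choice, as is usual in game semantics.

We use induction on the number of nodes of a tame scheme $S$. The smaller schemes below are obtained by taking a subtree, deleting a quantifier, replacing a disjunction by one of its sides, passing to $S^W$, or changing the leaf formulas. All of them are tame, since a pattern in one of them would be a pattern in $S$, with the same nodes and variables.

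If $S$ is a single leaf with formula $\varphi$, take $\forall X\varphi$. If the root is a conjunction, the two sides share no choice nodes, and we take the conjunction of their translations. Otherwise Lemma \ref{CORE} provides a node $c$. Put $W=U(c)$. If $c$ is a disjunction, let $S_j$ be the scheme obtained from $S$ by replacing the subtree at $c$ with its side $j$.

\smallskip
Suppose that (i) holds. In $S^W$ the function at $c$ is a constant. If $c$ is a quantifier $\exists u$, delete it from $S^W$ and regard $u$ as a parameter. If $\theta$ translates the resulting scheme, then $\forall W\exists u\,\theta$ translates $S$. If $c$ is a disjunction, let $\theta_j$ translate $(S_j)^W$. Then $\forall W(\theta_0\lor\theta_1)$ translates $S$.

\smallskip
Suppose that (ii) holds, say for side $1$. Every choice node of $S_0$ sees all of $W$. By induction $(S_0)^W$ has a translation $\theta$, whose free variables are among $W$ and the parameters of $S$. Let $S'$ be $S_1$ with each leaf formula $\varphi$ replaced by $\theta\lor\varphi$. Since $S'$ is tame and has fewer nodes than $S$, it suffices to prove that $S$ and $S'$ are equivalent.

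Let $(f_v)$ be a winning strategy for $S$. If $f_c(\bar w)=0$, then fixing $W$ to $\bar w$ gives a winning strategy for $(S_0)^W$, so $\theta(\bar w)$ holds. Therefore $f_c(s)=1$ whenever $\theta$ fails at $s$. For such an $s$, the same leaves are reached in $S$ and in $S_1$. For every other $s$, all leaf formulas of $S'$ hold. So the functions $f_v$ also win in $S'$.

Conversely, let $(f'_v)$ be a winning strategy for $S'$. For each $\bar w$ satisfying $\theta$, choose a winning strategy $(f_v^{\bar w})$ for $(S_0)^W$ at $\bar w$. Define a strategy for $S$ as follows.
\begin{itemize}
\item At $c$, take side $0$ exactly when $\theta$ holds.
\item At a choice node $v$ on side $1$ of $c$, use $f'_v$.
\item Every other choice node $v$ sees the values $\bar w$ of $W$. If $\theta(\bar w)$ holds, use $f_v^{\bar w}$. If it fails, use $f'_v$, or an arbitrary outcome if $v$ is on side $0$ of $c$.
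\end{itemize}
Each of these functions depends only on $U(v)$. If $\theta$ holds at $s$, the reached leaves and the outcomes above them are those of a winning strategy for $(S_0)^W$. If $\theta$ fails at $s$, they are those of $(f'_v)$. In that case $\theta\lor\varphi$, and hence $\varphi$, holds at each reached leaf. So the strategy wins in $S$.
\end{proof}

\begin{teo}\label{MAIN}
Let $T$ be a regular tree prefix.
\begin{enumerate}
\item If $T$ contains none of the five patterns, then $T$ is first-order, and first-order equivalents of its completions can be computed.
\item If $T$ is standard and contains a pattern, then some quantifier-free relational completion of $T$ defines an NP-complete problem.
\item If $T$ contains a pattern, whether or not it is standard, then some quantifier-free relational completion defines an NL-hard class of finite structures that is not first-order definable.
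\end{enumerate}
\end{teo}

\begin{proof}
Part 1 follows from Lemma \ref{SKOLEM} and Theorem \ref{UPPER}. Parts 2 and 3 follow from Theorem \ref{LOWER}, since every pattern in a standard tree is strong.
\end{proof}

The examples after Definition \ref{PATTERNS} show that none of the five patterns can be dropped from the list.

\section{Some consequences}\label{CONS}

\begin{cor}
Whether a regular tree is first-order can be decided in polynomial time. The answer is the same whether equivalence is required on all structures or only on finite ones.
\end{cor}

\begin{proof}
A pattern involves a bounded number of nodes and variables, so an exhaustive search takes polynomial time. Part 1 of Theorem \ref{MAIN} holds on all structures, and part 3 concerns finite ones.
\end{proof}

We can now check the claims made about \eqref{LATERAL}. That tree never contains patterns 1, 2 or 4. For $W=\emptyset$, the quantifier of $w$ is not forgetful, and for $W=\{x,y,z\}$ it sees nothing. In either case patterns 3 and 5 are absent as well. For $W=\{z\}$ there is a lateral relay.

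A tree without connectives can contain only patterns 1 and 2, so we recover Sevenster's dichotomy for regular $\forall,\exists$ prefixes. We also recover the theorem of \cite{Bar13} on knowledge memory, now with slashed connectives allowed.

\begin{cor}
If $U(v)\subseteq U(v')$ whenever a choice node $v$ lies above a choice node $v'$, then the tree is first-order.
\end{cor}

\begin{proof}
In every pattern, some choice node fails to see a universal variable that is seen by a choice node above it.
\end{proof}

Part 2 of Theorem \ref{MAIN} does not extend to slashed connectives unless $\mathrm{NL}=\mathrm{NP}$. The following example is a counterpart of the narrow Henkin quantifiers of Blass and Gurevich \cite{BG}.

\begin{cor}
Every completion of
\[
\forall x\forall y\big((\gap\lor_{/\{x\}}\gap)\lor_{/\{y\}}(\gap\lor_{/\{x\}}\gap)\big)
\]
defines a problem in NL, and some completion defines an NL-complete problem.
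\end{cor}

\begin{proof}
The three disjunctions form a split, which gives hardness. A strategy assigns values to polynomially many Boolean unknowns. Each failure of a gap formula at a pair $x,y$ forbids one combination of values of two unknowns. So truth reduces to 2-SAT in logarithmic space.
\end{proof}

Finally, a sentence is false when Abelard has a winning strategy. This happens exactly when its dual is true, the dual being obtained by interchanging $\forall$ with $\exists$ and $\land$ with $\lor$, keeping the slash sets, and negating the gap formulas. Applied to the dual tree, Theorem \ref{MAIN} therefore classifies falsity conditions as well.

\section{On blocks of quantifiers}\label{BLOCKS}

Barbero, Hella and R\"onnholm \cite{BHR} showed that all of ESO can be expressed without the Henkin pattern, either by signalling or by signalling through disjunctions. We show that every strong pattern is equally powerful, whatever tree surrounds it.

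\begin{df}
The tree $T^k$ is obtained from $T$ by replacing each variable with $k$ copies. Each quantifier becomes a block of $k$ quantifiers of the same kind, and each slash set contains all the copies of its former members.
\end{df}

A strategy for $T^k$ on $M$ amounts to a strategy for $T$ on $M^k$.

\begin{teo}\label{ESO}
Let $T$ contain a strong pattern, and let $\Phi$ be an ESO sentence. For some $k$, there is a quantifier-free completion of $T^k$, in the vocabulary of $\Phi$, that is equivalent to $\Phi$ on all structures with at least two elements.
\end{teo}

\begin{proof}
We interpret a clause system in $M^k$ by quantifier-free formulas, following the idea of Dahlhaus \cite{Dah}. Write $\Phi$ in Skolem normal form as
\[
\exists\bar R\,\forall\bar x\,\exists\bar y\ \bigvee_j\Big(\gamma_j(\bar x,\bar y)\land\bigwedge_h\lambda_{jh}(\bar x,\bar y)\Big).
\]
Here each $\gamma_j$ is quantifier-free and does not mention $\bar R$. Each $\lambda_{jh}$ is one of the relations $\bar R$ applied to variables, or the negation of such a formula.

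Given $M$, introduce propositional letters $R(\bar c)$ and $[j,\bar a,\bar b]$, for tuples from $M$. Then $M\models\Phi$ if and only if the clauses
\[
\bigvee\big\{[j,\bar a,\bar b]: M\models\gamma_j(\bar a,\bar b)\big\}
\qquad\text{and}\qquad
\neg[j,\bar a,\bar b]\lor\lambda_{jh}(\bar a,\bar b)
\]
are jointly satisfiable. There is one clause of the first kind for each $\bar a$, and one of the second kind for each $j,h,\bar a,\bar b$.

Each letter is specified by one of finitely many tags and a tuple of elements. Since $|M|\geq2$, tags can be represented by equality patterns among a fixed number of extra coordinates. So, for some $n$ independent of $M$, every letter has at least one name in $M^n$, and each tuple names at most one letter. Take the tuples of $M^n$ as new letters. Replace each letter in a clause by all its names, with the same sign, and add the clause $\neg p\lor q$ whenever $p$ and $q$ name the same letter. This does not affect satisfiability.

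The new clauses are again specified by finitely many tags and by tuples of bounded length. They therefore have names in $D=M^k$ for some fixed $k\geq n+2$. Identify an $n$-tuple with the $k$-tuple obtained by repeating its last entry. Put $\var(\bar w)=(w_1,\dots,w_n)$, and put $\bit(\bar w)=1$ exactly when $w_{k-1}=w_k$. Let $L(\bar c)$ be the clause named by $\bar c$, or the set of all literals if $\bar c$ names no clause.

This clause system is satisfiable exactly when $M\models\Phi$. For each bit $i$, the relation $(\bar p,i)\in L(\bar c)$ is a fixed Boolean combination of equalities and instances of the $\gamma_j$. So every condition used in Lemma \ref{SAT} is a quantifier-free formula in the coordinates, and these formulas give the required completion of $T^k$.
\end{proof}

\begin{cor}
For every standard regular tree $T$, either all the trees $T^k$ are first-order, or their quantifier-free completions together express exactly the ESO properties of structures with at least two elements.
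\end{cor}

\begin{proof}
The quantifiers of an existential block all see the same universal variables. So a pattern in $T^k$ yields a pattern in $T$ when each node and each variable is replaced by its original. If $T$ has no pattern, Theorem \ref{MAIN} therefore applies to every $T^k$. If it has one, apply Theorem \ref{ESO}. Conversely, the existence of a winning strategy is always an ESO condition.
\end{proof}

\section{Final remarks}

For the standard syntax of regular IF logic, the source of second-order power is now fully described. A tree leaves first-order logic exactly when it contains one of five configurations. As soon as it does, it reaches NP-completeness and, with blocks of quantifiers, all of ESO. This contrasts with the prefix classes of relational ESO, among which there are levels complete for L and for NL \cite{Tan}.

Two questions are not settled here. With slashed connectives, Theorem \ref{MAIN} determines the first-order trees, but it gives only NL-hardness for the trees that contain patterns and no strong one. We do not know whether each of these is either confined to NL or NP-complete. We have also assumed regularity throughout. Requantification is known to behave differently on finite and on infinite structures \cite{BHR}, so a classification of irregular trees would have to treat the two cases separately.

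\end{document}
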